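# Long paths in digraphs of large girth: the correct constant in Thomassé's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassé conjectured that every digraph with minimum out-degree $d$ and girth $g$ contains a directed path of length $(g-1)d$. This is false for $g\ge4$, and the best known lower bound for fixed $g$ and large $d$ was $2d$. We prove that the correct value is $(\lceil g/2\rceil+o(1))d$ for every fixed $g$. We also answer two questions of Cheng and Keevash: the ratio of the longest path length to the minimum out-degree tends to infinity with the girth, and every $d$-regular digraph of girth $g$ has a path of length $\Omega(gd)$.

## 1. Introduction

Digraphs are finite and nonempty, with no parallel arcs and, unless stated otherwise, no loops. Paths and cycles are directed. The *girth* is the length of a shortest cycle, and $\ell(D)$ is the number of arcs in a longest path of $D$. Logarithms are natural. For a function $\mu$ on vertices we write $\mu(X)=\sum_{x\in X}\mu(x)$.

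For integers $d\ge1$ and $g\ge2$, let $L(d,g)$ be the minimum of $\ell(D)$ over digraphs with minimum out-degree $\delta^+(D)\ge d$ and girth at least $g$. Greedily extending a path shows that $L(d,g)\ge\max\{d,g-1\}$.

### Previous results

In 2005 Thomassé [10] conjectured that $L(d,g)\ge(g-1)d$, which would imply the Caccetta–Häggkvist conjecture. Bai and Manoussakis [2] disproved this for even $g\ge4$. Cheng and Keevash [6] disproved it for all $g\ge4$, by showing that $L(d,g)\le\lceil g/2\rceil d+O(g)$.

In the other direction, Cheng and Keevash proved $L(d,g)\ge2d(1-1/g)$ and $L(d,3)\ge3d/2$. Ren, Xue and Yang [9] proved $L(d,3)\ge(2-o(1))d$. Brukhman [4] then proved $L(d,3)=2d$, so $L(d,g)\ge2d$ for all $g\ge3$. To our knowledge, no lower bound with a coefficient of $d$ larger than $2$ was known for any fixed $g$.

Cheng and Keevash conjectured that $L(d,g)\ge cgd$ for an absolute constant $c>0$. They singled out two weaker statements as open.

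1. Does $\ell(D)/\delta^+(D)$ tend to infinity with the girth?
2. Does the conjecture hold for regular digraphs? Their bound in this case was $\Omega(gd/\log d)$.

### New results

Our main theorem determines $L(d,g)$ asymptotically for every $g$.

**Theorem 1.** *Let $d,g\ge2$ and $m=\lceil g/2\rceil$. Then*
$$\left(1-9\Big(\frac{m^2\log d}{d}\Big)^{1/4}\right)md\ \le\ L(d,g)\ \le\ md+2m-2 .$$
*In particular, $\lim_{d\to\infty}L(d,g)/d=\lceil g/2\rceil$.*

The upper bound comes from the construction in [6]. The value of the limit is new for every $g\ge5$. A shorter argument gives the coefficient $g/2$, and allows $g$ to grow almost linearly in $d$.

**Theorem 2.** *For all $d,g\ge2$,*
$$L(d,g)\ge\left(\frac12-2\Big(\frac{g\log d}{d}\Big)^{1/3}\right)gd .$$

For still larger girth we have the following bound.

**Theorem 3.** *For all $d\ge1$ and $g\ge2$, we have $L(d,g)\ge g\sqrt d/6$.*

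The next two results answer the two questions above.

**Corollary 4.** *For $d,g\ge2$ we have $L(d,g)\ge\min\{gd/4,\ d^2/(4096\log d)\}$. Moreover, uniformly over all $d\ge1$,*
$$L(d,g)/d=\Omega\big(g^{2/3}(\log g)^{-1/3}\big)\qquad(g\to\infty).$$

**Theorem 5.** *For every $C\ge1$ there is $c>0$ with the following property. Every digraph with minimum out-degree at least $d$, maximum in-degree at most $Cd$ and girth at least $g$ has a path of length at least $cgd$.*

Thus the Cheng–Keevash conjecture holds when $g=O(d/\log d)$, and it holds for regular digraphs of any girth. We do not prove it for general digraphs whose girth is much larger than $d/\log d$.

### Method

We develop two ideas of Chen, Hou, Hou, Liu, Wang and Zhou [5]. To find two cycles sharing exactly one arc, they pass to a minimal vertex set with a single external out-neighbour. Such a set is strongly connected. To embed out-forests, they always extend from a candidate vertex that no other candidate can reach by a short path.

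Iterating the first idea grows a path backwards, and the process can stop only at a vertex that has been a candidate $d$ times. The second idea would keep these $d$ occasions far apart. A candidate that is far from all the others need not exist here, but one that is far from them *on average* always does. We control the averages by multiplicative weights (see [8]). The stationary distribution of the random walk makes the bounds independent of the number of vertices.

## 2. Growing a path backwards

Keep exactly $d$ out-arcs at each vertex and pass to a *terminal* strong component, that is, one with no arcs leaving it. This neither decreases the girth nor increases $\ell$. So for the lower bounds in Theorems 1 and 2 we may assume that $D=(V,A)$ is strongly connected and that every out-degree equals $d$. Write $\ell=\ell(D)$.

Start with $U_0=V$ and a vertex $r_0$. Suppose that $D[U_i]$ is strongly connected and $r_i\in U_i$. If $U_i=\{r_i\}$, stop. Otherwise perform *step $i$*:

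* let $U_{i+1}$ be the vertex set of a terminal strong component of $D[U_i\setminus\{r_i\}]$;
* let $X_i=N^-(r_i)\cap U_{i+1}$ be the set of *candidates*;
* choose $r_{i+1}\in X_i$.

Every arc of $D[U_i]$ leaving $U_{i+1}$ ends at $r_i$. Such an arc exists because $D[U_i]$ is strongly connected, so $X_i\neq\emptyset$.

The process stops at some time $t$, and we write $z=r_t$ for the final vertex. Since $r_t\to r_{t-1}\to\dots\to r_0$ is a path, $t\le\ell$.

**Lemma 6.** *However the choices are made, the following hold.*

*(a) The vertex $z$ belongs to exactly $d$ of the sets $X_0,\dots,X_{t-1}$.*

*(b) If $x\in X_i\cap X_j$ with $i<j$, then $x\ne r_{i+1}$ and $\operatorname{dist}(x,r_{i+1})\le j-i$.*

*Proof.* (a) The vertex $z$ lies in every $U_i$. It has $d$ out-neighbours in $U_0$ and none in $U_t$. Its only possible out-neighbour in $U_i\setminus U_{i+1}$ is $r_i$, and $r_i$ is an out-neighbour exactly when $z\in X_i$.

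(b) We have $x\in U_{j+1}\subseteq U_{i+2}$, whereas $r_{i+1}\notin U_{i+2}$. The path $x\to r_j\to\dots\to r_{i+1}$ has length $j-i$. ∎

Let $\pi>0$ be the stationary distribution of the simple random walk on $D$, so that
$$\pi(N^-(v))=d\,\pi(v)\qquad(v\in V).\tag{1}$$
Fix a real number $K>1$. Call step $i$ *crowded* if $|X_i|>K$, and *ordinary* otherwise. From now on we obey two rules:

* $r_0$ minimises $\pi$ on $V$;
* at a crowded step, $r_{i+1}$ minimises $\pi$ on $X_i$.

**Lemma 7.** *Whatever is done at the ordinary steps, the number $b$ of crowded steps satisfies $b\le\ell\log d/\log K$.*

*Proof.* By (1), $\pi(r_{i+1})\le d\,\pi(r_i)$ at every step, and $\pi(r_{i+1})\le d\,\pi(r_i)/K$ at a crowded step. Hence $1\le\pi(r_t)/\pi(r_0)\le d^{\ell}K^{-b}$. ∎

At most $\ell K$ vertices are ever candidates at an ordinary step, and $z$ is a candidate at $d-b$ or more ordinary steps. It remains to choose well at these steps.

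## 3. Proof of Theorem 2

Put $\theta=(g\log d/d)^{1/3}$. We may assume that $\theta<1/4$ and $\ell\le gd/2$. Take $\log K=\theta^2d$. Lemma 7 gives $b\le\theta d/2$.

Define $s(x,x)=1$, and $s(x,u)=\min\{1,\operatorname{dist}(x,u)/g\}$ for $x\ne u$. The girth condition gives
$$s(x,u)+s(u,x)\ge1\qquad\text{for all }x,u.\tag{2}$$
Define $\alpha$ by $e^{-\alpha}=(1+e^{-\theta})/2$. Then $\alpha=\theta/2-\log\cosh(\theta/2)\ge\theta/2-\theta^2/8$.

Let $w$ be a positive weighting of a nonempty set $X$. By (2),
$$\sum_{x,u\in X}w(x)w(u)s(x,u)\ge w(X)^2/2 .$$
By convexity, $e^{-\theta s}\le1-(1-e^{-\theta})s$ for $s\in[0,1]$. Averaging over $u$ with probabilities $w(u)/w(X)$, we find $u\in X$ with
$$\sum_{x\in X}w(x)\,e^{\alpha-\theta s(x,u)}\le w(X).\tag{3}$$
(This symmetrisation is familiar from tournament games [7].)

At an ordinary step $i$, first give weight $1$ to each vertex of $X_i$ that has no weight yet. Next choose $r_{i+1}=u$ satisfying (3) with $X=X_i$. Finally multiply the weight of each $x\in X_i$ by $e^{\alpha-\theta s(x,r_{i+1})}$. The multiplications never increase the total weight, so the final total is at most $\ell K$.

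Let $i_1<\dots<i_h$ be the ordinary steps at which $z$ is a candidate. Then $h\ge d-b\ge(1-\theta/2)d$. By Lemma 6(b), $s(z,r_{i_k+1})\le(i_{k+1}-i_k)/g$ for $k<h$. The term with $k=h$ is at most $1$, so
$$\sum_{k=1}^h s(z,r_{i_k+1})\le\ell/g+1 .$$
Comparing the final weight of $z$ with the total weight gives
$$\alpha h-\theta(\ell/g+1)\le\log\ell+\theta^2d .$$
Both $\log\ell$ and $1$ are at most $g\log d=\theta^3d$. Therefore
$$\frac{\ell}{gd}\ge\Big(\frac12-\frac\theta8\Big)\Big(1-\frac\theta2\Big)-\theta-\theta^2-\theta^3\ge\frac12-2\theta ,$$
where the last inequality uses $\theta<1/4$. ∎

## 4. A potential function for odd girth

When $g=2m-1$, inequality (2) gives only the coefficient $m-\frac12$. To reach $m$ we need a different selection rule, which Lemma 10 will supply.

We start with a weighted inequality. Its proof adapts to integer lengths the double count that Bang-Jensen, Wang and Wang [3] used to show that every digraph has a fractional cycle packing of value at least $\delta^+/2$. Integrality gains the missing one half.

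**Lemma 8.** *Let $m\ge1$ be an integer and $q$ a real number. Let $G$ be a digraph, with loops allowed and counted as cycles. Give each vertex $v$ a positive integer length $a(v)$ and a positive mass $\sigma(v)$. Suppose that the lengths on every cycle sum to at least $2m-1$, and that $\sigma(N^+(v))\ge q$ for every $v$. Then*
$$\sum_v\sigma(v)a(v)\ge mq.$$

*Proof.* Take a counterexample with the fewest vertices, over all values of $q$. Put $w(v)=\sigma(v)a(v)$ and $W=w(V(G))$, so $W<mq$.

Let $S$ be a nonempty proper subset of $V(G)$, and let $T$ contain all out-neighbours of $S$ that lie outside $S$. The lemma holds for $G[S]$ with $q-\sigma(T)$ in place of $q$. Thus
$$w(S)+m\,\sigma(T)\ge mq.\tag{4}$$

Suppose that $a(v)\ge m$ for some $v$. If $v$ is the only vertex, then $\sigma(v)\ge q$ and $W\ge mq$. Otherwise (4), with $S=V(G)\setminus\{v\}$ and $T=\{v\}$, gives $W\ge mq$. Both are contradictions, so $a(v)\le m-1$ for all $v$.

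Let $c(x,u)$ be the least total length of the internal vertices of a walk from $x$ to $u$ with at least one arc, and let $c(x,u)=\infty$ if there is no such walk. Write
$$x\prec u\quad\text{if}\quad a(x)+c(x,u)\le m-1 .$$
The relations $x\prec u$ and $u\prec x$ cannot both hold, even when $x=u$. Together they would give a closed walk, and hence a cycle, of total length at most $2m-2$.

Fix $x$. For each integer $j$ with $0\le j\le m-1-a(x)$, put
$$S_j=\{u:c(x,u)+a(u)\le j\},\qquad T_j=\{u:c(x,u)\le j<c(x,u)+a(u)\}.$$
Every $u\in S_j\cup T_j$ satisfies $x\prec u$. Hence $x\notin S_j$, and the three sets $S_j$, $T_j$ and $\{u:u\prec x\}$ are pairwise disjoint.

All out-neighbours of $S_j\cup\{x\}$ lie in $S_j\cup T_j$. It follows that $w(S_j)+m\sigma(T_j)\ge mq>W$: use (4) if $S_j\ne\emptyset$, and use $N^+(x)\subseteq T_j$ otherwise. Consequently
$$\sum_{u\in T_j}\sigma(u)(m-a(u))>\sum_{u:\,u\prec x}w(u).$$
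Sum this over the $m-a(x)\ge1$ values of $j$. Each $u$ lies in at most $a(u)$ of the sets $T_j$, so
$$\sum_{u:\,x\prec u}w(u)(m-a(u))>(m-a(x))\sum_{u:\,u\prec x}w(u).$$
Now multiply by $w(x)$ and sum over $x$. Both sides become $\sum_{x\prec u}w(x)w(u)(m-a(u))$, a contradiction. ∎

**Lemma 9.** *Let $G$ be a digraph of girth at least $2m-1$ in which every vertex has an in-neighbour. Let $\mu\ge0$ satisfy $\mu(V(G))\le1$. Then $G$ has a cycle $C$ with*
$$\sum_{v\in C}\mu(N_G^-(v))\le|C|/m .$$

*Proof.* For $\beta>0$ and a probability vector $p$ on $V(G)$, define a stochastic matrix by
$$P_p(v,u)=\frac{\exp\big(\beta\,p(N^+(u))\big)}{\sum_{x\in N^-(v)}\exp\big(\beta\,p(N^+(x))\big)}\qquad(u\in N^-(v)),$$
with all other entries zero. By Brouwer's theorem, the continuous map $p\mapsto pP_p$ has a fixed point $p_\beta$. Then $f_\beta(uv)=p_\beta(v)P_{p_\beta}(v,u)$ defines a circulation on $G$, whose inflow and outflow at $v$ both equal $p_\beta(v)$. Let $(p,f)$ be the limit of $(p_\beta,f_\beta)$ along a suitable sequence $\beta\to\infty$.

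Put $q=\max_xp(N^+(x))$. This is positive because every vertex has an in-neighbour. Let $Z$ be the set of maximisers, and let $Y=\bigcup_{x\in Z}N^+(x)$. If $v\in Y$ and $u\notin Z$, then $P_{p_\beta}(v,u)\to0$ along our sequence. Hence
$$f(uv)>0\ \text{ and }\ v\in Y\quad\Longrightarrow\quad u\in Z.\tag{5}$$

Decompose $f$ into cycles $C$ with coefficients $\lambda_C>0$. Then $p(v)=\sum_{C\ni v}\lambda_C$ and $\sum_C\lambda_C|C|=1$.

In each of these cycles that meets $Y$, delete the arcs whose heads are in $Y$. Call the resulting paths *segments*, regarding segments of different cycles as distinct. Segments exist because $p(Y)\ge q>0$. Each segment starts in $Y$, and by (5) it ends in $Z$.

Form an auxiliary digraph on the segments, with an arc $Q\to Q'$ whenever $G$ has an arc from the last vertex of $Q$ to the first vertex of $Q'$. Give a segment $Q$ of $C$ the length $|V(Q)|$ and the mass $\lambda_C$. We check the hypotheses of Lemma 8.

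* A cycle of the auxiliary digraph gives a closed walk in $G$ of the same total length. So this length is at least $2m-1$.
* For $v\in Y$, the segments starting at $v$ have total mass $p(v)$. So the out-neighbours of a segment ending at $x\in Z$ have total mass $p(N^+(x))=q$.

Lemma 8 gives $mq\le\sum_C\lambda_C|C|=1$. Therefore
$$\sum_C\lambda_C\sum_{v\in C}\mu(N^-(v))=\sum_x\mu(x)\,p(N^+(x))\le\frac1m=\sum_C\lambda_C\frac{|C|}{m},$$
and one of the cycles has the required property. ∎

**Lemma 10.** *Let $D=(V,A)$ have girth at least $2m-1$, and let $\mu$ be a probability measure on $V$. There is a function $\varphi:V\to[0,1]$ such that*
$$\mu(X)+\min_{u\in X}\varphi(u)\le\varphi(v)+\frac1m$$
*for every $v\in V$ and every nonempty $X\subseteq N^-(v)$.*

*Proof.* By compactness it suffices to prove this with an arbitrary $\rho>1/m$ in place of $1/m$. For $\varphi\in[0,1]^V$, let $(F\varphi)(v)$ be the point of $[0,1]$ closest to
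$$\max_{\emptyset\ne X\subseteq N^-(v)}\Big(\mu(X)+\min_X\varphi\Big)-\rho ,\tag{6}$$
and let $(F\varphi)(v)=0$ if $N^-(v)=\emptyset$. The map $F$ is continuous, so it has a fixed point $\varphi$.

For $y$ in the finite set $\varphi(V)$, put
$$H(y)=y+\mu(\{u:\varphi(u)\ge y\}).$$
Every nonempty $X$ satisfies $\mu(X)+\min_X\varphi\le H(\min_X\varphi)$. If $H\le1$ everywhere, then (6) is always less than $1$. In that case $\varphi(v)$ is at least (6), which is what we need.

Suppose instead that $H$ attains its maximum at $y^*$ and that $H(y^*)>1$. Then $y^*>0$. Let $S=\{v:\varphi(v)\ge y^*\}$, which is nonempty. For $v\in S$ we have $\varphi(v)>0$, so there is a nonempty $X\subseteq N^-(v)$ with
$$\mu(X)+y\ge\varphi(v)+\rho,\qquad\text{where }y=\min_X\varphi .$$
Put $X_v=X\cap S$. If $y\ge y^*$, then $X_v=X$. If $y<y^*$, then $H(y)\le H(y^*)$ gives $\mu(X\setminus S)\le y^*-y$, and so
$$\mu(X_v)+y^*\ge\varphi(v)+\rho>y^* .$$
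In both cases $X_v\ne\emptyset$, and
$$\mu(X_v)\ge\rho+\varphi(v)-\varphi(u)\qquad\text{for every }u\in X_v.\tag{7}$$

Let $G$ be the subdigraph of $D$ on $S$ with $N_G^-(v)=X_v$. Summing (7) around any cycle $C$ of $G$ gives $\sum_{v\in C}\mu(N_G^-(v))\ge\rho|C|>|C|/m$. This contradicts Lemma 9. ∎

## 5. Proof of Theorem 1

**Upper bound** (the construction of [6]). Take $d+1$ vertices, called hubs. For each hub $v$, put $B_{v,0}=\{v\}$ and add new disjoint $d$-sets $B_{v,1},\dots,B_{v,m-1}$. Add all arcs from $B_{v,i}$ to $B_{v,i+1}$ for $i<m-1$, and all arcs from $B_{v,m-1}$ to the other hubs.

Every out-degree is $d$, and the girth is $2m\ge g$. A path contains at most $d+1$ hubs. It has at most $d+2$ maximal stretches without a hub, each with at most $m-1$ vertices. So its length is at most $md+2m-2$.

**Lower bound.** Put $\varepsilon=(m^2\log d/d)^{1/4}$. We may assume that $\varepsilon<1/9$ and $\ell\le md$. Set
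$$T=\lceil m/\varepsilon\rceil,\qquad\log K=(m/\varepsilon)\log d .$$
Run the process of Section 2. By Lemma 7, $b\le\varepsilon d$. Divide the steps into consecutive blocks of $T$ steps, the last block possibly being shorter. The number $B$ of blocks is at most $\ell/T+1\le\varepsilon d+1$.

Initially every vertex has weight $0$. At the start of a block, normalise the weights to a probability measure $\mu$; if all weights are zero, take any probability measure. Let $\varphi$ be given by Lemma 10, which applies because $g\ge2m-1$. At each ordinary step $i$ of the block, choose $r_{i+1}\in X_i$ minimising $\varphi$.

At the end of the block, let $k(x)\le T$ be the number of its ordinary steps at which $x$ was a candidate. Multiply the weight of each $x$ by $(1+\varepsilon)^{k(x)/T}$. Then give weight $1$ to every vertex that has weight $0$ and $k(x)>0$.

Consider a block with $t'$ steps, of which $b'$ are crowded. At each of its ordinary steps, Lemma 10 gives
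$$\mu(X_i)\le\frac1m+\varphi(r_i)-\varphi(r_{i+1}).$$
The differences $\varphi(r_i)-\varphi(r_{i+1})$ over the whole block sum to at most $1$, and each crowded step contributes at least $-1$ to this sum. Hence
$$\sum_x\mu(x)k(x)\le t'/m+1+b' .$$
Since $(1+\varepsilon)^{k/T}\le1+\varepsilon k/T$ for $0\le k\le T$, the multiplication increases the total weight by a factor of at most $\exp\big(\frac\varepsilon T(t'/m+1+b')\big)$. At most $\ell K$ vertices are ever given weight $1$. So the final total weight is at most
$$\ell K\exp\Big(\frac\varepsilon T\Big(\frac\ell m+B+b\Big)\Big).$$

By Lemma 6(a), $z$ is a candidate at $d-b$ or more ordinary steps. At most $T$ of them lie in the block where this first happens. So the final weight of $z$ is at least $(1+\varepsilon)^{(d-b-T)/T}$.

Since $\varepsilon<1/9$, we have $d\log d\ge9$. Thus $\varepsilon^2d=m\sqrt{d\log d}\ge3m$, and $T+1\le3m/\varepsilon\le\varepsilon d$. In particular $d-b-T>0$. Compare the weight of $z$ with the total weight, and use $\log(1+\varepsilon)\ge\varepsilon(1-\varepsilon/2)$. This gives
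$$\frac\ell m\ge\Big(1-\frac\varepsilon2\Big)(d-b-T)-B-b-\frac T\varepsilon\log(\ell K).$$
We have $\log\ell\le m\log d\le\log K$ and $T\le2m/\varepsilon$, so
$$\frac T\varepsilon\log(\ell K)\le\frac{4m^2\log d}{\varepsilon^3}=4\varepsilon d .$$
Also $2b\le2\varepsilon d$ and $T+B\le2\varepsilon d$. Therefore
$$\ell/m\ge d-\big(\tfrac12+2+2+4\big)\varepsilon d\ge(1-9\varepsilon)d.\qquad∎$$

## 6. Arbitrarily large girth

### Proof of Theorem 3

Here we iterate the choice of a minimal set from [5]. We may assume that $D$ is strongly connected. Write $\ell=\ell(D)$, let $U_0=V(D)$, and choose any $u_0\in U_0$.

Let $1\le j\le d-1$. Suppose that $D[U_{j-1}]$ is strongly connected, has minimum out-degree at least $d-j+1$, and contains $u_{j-1}$. Choose a minimal nonempty set $U_j\subseteq U_{j-1}\setminus\{u_{j-1}\}$ such that, with $R_j=U_{j-1}\setminus U_j$:

(i) $\delta^+(D[U_j])\ge d-j$;

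(ii) every out-neighbour of $U_j$ in $R_j$ can reach $u_{j-1}$ in $D[R_j]$.

Such a set exists, since $U_{j-1}\setminus\{u_{j-1}\}$ satisfies both conditions. A terminal strong component of $D[U_j]$ also satisfies them, so $D[U_j]$ is strongly connected by minimality.

Let $Z_j$ be the set of vertices of $U_j$ with an out-neighbour in $R_j$. It is nonempty because $D[U_{j-1}]$ is strongly connected. For $u\in Z_j$, the nonempty set $U_j\setminus\{u\}$ satisfies (ii), so it violates (i). Hence some in-neighbour $x\in U_j$ of $u$ has exactly $d-j$ out-neighbours in $U_j$. As $x$ has more than $d-j$ out-neighbours in $U_{j-1}$, it lies in $Z_j$. Every vertex of $D[Z_j]$ therefore has an in-neighbour there, so $D[Z_j]$ contains a cycle $C_j$.

For $y\in C_j$, let $Q_j(y)$ be a shortest path from $y$ to $u_{j-1}$ whose vertices other than $y$ lie in $R_j$. Choose $u_j\in C_j$ maximising the length of $Q_j(u_j)$, and call this length $e_j$. The paths $Q_j(u_j)$ concatenate to a path, so
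$$e_1+\dots+e_{d-1}\le\ell.\tag{8}$$

Put $J=\lfloor2(\ell+1)/g\rfloor+1$. We claim that $\sum_{j\in I}e_j>g/2$ for every interval $I\subseteq\{1,\dots,d-1\}$ of $J$ indices.

Suppose that this fails for $I$. For $j\in I$, let $S_j$ be the path formed by the first $\lceil g/2\rceil$ vertices of $C_j$, starting at $u_j$, and let $y_j$ be its last vertex. Join $S_j$ to $S_{j-1}$ by $Q_j(y_j)$ whenever $j-1,j\in I$. This gives a walk.

The interior of $Q_j(y_j)$ lies in $R_j$. It therefore avoids the interiors of the other joining paths, and it avoids $S_i$ for $i\ge j$. So a repeated vertex $y$ of the walk must lie on some $S_i$ and also, for some $j>i$, on $S_j$ or in the interior of $Q_j(y_j)$. Then $y$ reaches $u_i$ by a walk of positive length at most $e_j+\dots+e_{i+1}\le g/2$. But $u_i$ reaches $y$ along $S_i$ in fewer than $g/2$ steps, contradicting the girth.

The walk is thus a path with at least $Jg/2>\ell+1$ vertices. This is impossible, and the claim follows.

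By the claim and (8), $\lfloor(d-1)/J\rfloor\le2\ell/g<J$, so $d\le J^2$. Since $\ell\ge g-1\ge g/2\ge1$,
$$g\sqrt d\le gJ\le2\ell+2+g\le6\ell.\qquad∎$$

### Proof of Corollary 4

Put $g_1=\lfloor d/(512\log d)\rfloor$. If $g_1\le1$, the first assertion follows from $L(d,g)\ge d$. Otherwise $g_1\ge d/(1024\log d)$, and Theorem 2, applied with $\min\{g,g_1\}$ in place of $g$, gives $L(d,g)\ge d\min\{g,g_1\}/4$.

For the second assertion, use Theorem 3 when $d\le(g\log g)^{2/3}$, and the first assertion otherwise. ∎

### Proof of Theorem 5

Cheng and Keevash partition the vertices so that every vertex has out-neighbours in every part. We ask only for out-neighbours in the vertex's own part and in the next one. This weaker condition survives repeated random halving, a technique used by Alon [1].

A *$(t,k,\Gamma)$-system*, where $\Gamma\ge k\ge1$, consists of a partition $V_1,\dots,V_t$ of the vertices, indexed modulo $t$, together with $k$-element sets
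$$A(v)\subseteq N^+(v)\cap V_i,\qquad B(v)\subseteq N^+(v)\cap V_{i+1}\qquad(v\in V_i).$$
We require all the sets $A^-(u)=\{v:u\in A(v)\}$ and $B^-(u)=\{v:u\in B(v)\}$ to have size at most $\Gamma$. The given digraph has a $(1,d,Cd)$-system, with $A(v)=B(v)$.

A system yields a path with $tg$ vertices. Start anywhere and follow arcs $v\to A(v)$ until $g$ vertices of the current part have been visited; these are distinct by the girth condition. Then move to the next part by an arc $v\to B(v)$, and repeat until all $t$ parts have been used.

Choose $k_0\ge8000$ so that $2e(16C^2k^2+1)\exp(-k^{1/3}/2)\le1$ for all $k\ge k_0$. Suppose we have a system with $k\ge k_0$ and $\Gamma\le2Ck$. Put $\gamma=k^{-1/3}$, and colour the vertices $0$ or $1$ independently and uniformly. Consider the following bad events, one for each set:

* $A(v)$ or $B(v)$ has fewer than $(1-\gamma)k/2$ vertices of some colour;
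* $A^-(u)$ or $B^-(u)$ has more than $(1+\gamma)\Gamma/2$ vertices of some colour.

By Hoeffding's inequality, each event has probability at most $2\exp(-k^{1/3}/2)$. Each set has at most $\Gamma$ elements, and each vertex lies in at most $2\Gamma+2k\le4\Gamma$ sets. So each event shares variables with at most $4\Gamma^2\le16C^2k^2$ others. The Lovász Local Lemma gives a colouring with no bad event.

Split each $V_i$ into its colour classes, in the order $V_1^0,V_1^1,V_2^0,V_2^1,\dots$. Let the new $A(v)$ consist of the vertices of the old $A(v)$ with the same colour as $v$. If $v$ has colour $0$, let the new $B(v)$ be the vertices of colour $1$ in the old $A(v)$. If $v$ has colour $1$, let it be the vertices of colour $0$ in the old $B(v)$. After trimming these sets we have a $(2t,k',\Gamma')$-system, where
$$k'=\lceil(1-\gamma)k/2\rceil\le k/2,\qquad\Gamma'=(1+\gamma)\Gamma/2 .$$

Repeat this until $k<k_0$. At every stage, the values of $\gamma$ used so far sum to at most $k_0^{-1/3}/(1-2^{-1/3})\le1/4$. Hence $\Gamma/k\le\frac43e^{1/4}C\le2C$ throughout, so every halving is permitted. Also $tk\ge3d/4$ throughout.

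At the end $t\ge3d/(4k_0)$, and we obtain a path of length $tg-1\ge tg/2\ge3gd/(8k_0)$. ∎
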